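\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}

\title[Dynamical spectra without uniform hyperbolicity]{Continuity across Markov and Lagrange dynamical spectra without uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be any $C^\infty$ diffeomorphism of a closed surface and let $f$ be any Morse function. We prove that the topological entropy of the set of orbits with Markov value at most $t$ is a continuous function of $t$, and so are its stable and unstable pressures. No hyperbolicity or genericity of $\varphi$ is assumed. The main step is that every ergodic measure of positive entropy supported in $\{f\le t\}$ is approximated by horseshoes contained in $\{f<t\}$. In arbitrary dimension the same holds for hyperbolic measures and almost every $f$. For conservative surface diffeomorphisms we deduce a dimension formula for the Markov and Lagrange spectra of the union of all horseshoes, and show that this dimension can jump only where Lyapunov exponents degenerate.
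\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}

For a bi-infinite sequence $\theta=(a_n)$ of positive integers, put
$$\lambda_n(\theta)=[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots].$$
The finite values of $\limsup_{n\to\infty}\lambda_n(\theta)$ form the Lagrange spectrum $L$, and those of $\sup_n\lambda_n(\theta)$ form the Markov spectrum $M$. These sets record the best constants of Diophantine approximation and the minima of indefinite binary quadratic forms. They are discrete below $3$ and contain a half-line. See \cite{CF} for the classical theory and \cite{EMM,Y} for recent work on the region in between.

Moreira \cite{M} proved that the parts of $L$ and $M$ below $t$ have the same Hausdorff dimension, and that it varies continuously with $t$. Continuity from the right comes from compactness. The difficulty is on the left: the sequences with Markov value at most $t$ have to be approximated from inside by subshifts of finite type whose Markov values are strictly smaller than $t$.

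\subsection{Dynamical spectra}

Let $\varphi$ be a diffeomorphism of a closed connected manifold $S$ and let $f:S\to\R$ be continuous. The \textbf{Lagrange value} and the \textbf{Markov value} of $x\in S$ are
$$\ell_{\varphi,f}(x)=\limsup_{n\to+\infty}f(\varphi^n x),\qquad m_{\varphi,f}(x)=\sup_{n\in\Z}f(\varphi^n x).$$
The images of an invariant set under these maps are its Lagrange and Markov spectra. Their geometry is governed by the compact invariant sets
$$\Lambda_t=\{x\in S: m_{\varphi,f}(x)\le t\},$$
made of the orbits that never fall into the hole $\{f>t\}$.

Cerqueira, Matheus and Moreira \cite{CMM} extended Moreira's theorem to generic conservative surface horseshoes\footnote{A horseshoe is an infinite, totally disconnected, transitive, locally maximal compact hyperbolic set.} of dimension less than one. Lima, Moreira and Villamil \cite{LMV} removed the restriction on the dimension. Both papers obtain the approximation from inside by counting words in a finite Markov partition. The point, expressed in \cite{LMV} by \emph{critical windows}, is that a close approach to the level $\{f=t\}$ determines many letters of the itinerary. Related continuity theorems for one-dimensional maps with holes are due to Urba\'nski \cite{U} and to Bandtlow and Rugh \cite{BR}.

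A general surface diffeomorphism has homoclinic tangencies, elliptic islands and no finite Markov partition. Without a hole, its entropy is nevertheless continuous in the $C^\infty$ topology, by the theorems of Katok \cite{K} and Newhouse \cite{N}. With a hole, Katok's theorem is not enough. His horseshoes are only close to the support of a given measure, so they may enter the hole. The theory of maps with singularities \cite{KS,LM} deals with a similar difficulty by \emph{assuming} that typical orbits approach the singular set slowly. We prove that slow approach to a level set is a consequence of positive entropy. This allows us to dispense with the horseshoe altogether.

\section{Statement of the results}

All measures are probabilities, $h(\mu)$ is the entropy of an invariant measure, and $HD$ denotes Hausdorff dimension. An ergodic measure is \emph{hyperbolic} if it has no zero Lyapunov exponent. On a surface, Ruelle's inequality shows that every ergodic measure of positive entropy is hyperbolic, with exponents $\chi^s(\mu)<0<\chi^u(\mu)$.

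\begin{definition}
A continuous function on a surface is \textbf{tame} if each of its level sets is contained in a finite union of compact $C^{1+\alpha}$ arcs, for some $\alpha>0$ depending on the level.
\end{definition}

Smooth Morse functions are tame by the Morse lemma. Non-constant real analytic functions are tame by Puiseux's theorem.

In higher dimension we use prevalence \cite{HSY}, the analogue of full measure in a function space. A Borel set $\mathcal R\subset C^r(S,\R)$ is prevalent if there is a finite-dimensional subspace such that, for every $f$, we have $f+P\in\mathcal R$ for almost every $P$ in that subspace. Countable intersections of prevalent sets are prevalent, and so are their supersets.

\begin{mainthm}\label{T1}
Let $\varphi$ be a $C^2$ diffeomorphism of a closed manifold $S$ and let $1\le r\le\infty$. There is a prevalent set $\mathcal R_\varphi\subset C^r(S,\R)$ for which the following holds. Suppose that
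\begin{enumerate}
\item[(a)] $S$ is a surface and $f$ is tame, or
\item[(b)] $S$ has any dimension and $f\in\mathcal R_\varphi$.
\end{enumerate}
Let $t\in\R$, let $\mu$ be an ergodic hyperbolic measure on $\Lambda_t$ with positive entropy, let $V$ be a neighborhood of $\supp\mu$, and let $\eta>0$. Then there is a horseshoe
$$\Lambda\subset V\cap\{f<t\}\qquad\text{with}\qquad \htop(\varphi|_\Lambda)>h(\mu)-\eta .$$
If $S$ is a surface, we may also require that the exponents of every ergodic measure on $\Lambda$ be within $\eta$ of those of $\mu$.
\end{mainthm}

Now let $S$ be a surface and let $\mathcal E_t$ be the set of ergodic measures of positive entropy on $\Lambda_t$. For $q\ge0$ define the unstable dimension and pressure
$$d_u(t)=\sup_{\mu\in\mathcal E_t}\frac{h(\mu)}{\chi^u(\mu)},\qquad
P_u(t,q)=\sup_{\mu\in\mathcal E_t}\max\{0,\,h(\mu)-q\chi^u(\mu)\}.$$
Define $d_s$ and $P_s$ in the same way with $|\chi^s|$. An empty supremum, and the entropy of the empty set, are taken to be $0$. If we only consider measures on a fixed horseshoe, $d_u$ and $d_s$ are the dimension functions of \cite{CMM,LMV}.

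We call $t$ \textbf{$u$-degenerate} if, for every $\varepsilon>0$, the set $\Lambda_{t+\varepsilon}$ contains a periodic saddle with $\chi^u<\varepsilon$. We define \textbf{$s$-degenerate} likewise, with $|\chi^s|<\varepsilon$.

\begin{mainthm}\label{T2}
Let $\varphi$ be a $C^\infty$ diffeomorphism of a closed surface and let $f$ be tame.
\begin{enumerate}
\item[(i)] The function $t\mapsto\htop(\varphi|_{\Lambda_t})$ is continuous. More generally, this entropy, as a function on $\Diff^\infty(S)\times C^0(S,\R)\times\R$, is continuous at $(\varphi,f,t)$ for every $t$.
\item[(ii)] For each $q\ge0$, the functions $P_u(\cdot,q)$ and $P_s(\cdot,q)$ are continuous.
\item[(iii)] The function $d_u$ is continuous from the left everywhere, and is continuous at every $t$ that is not $u$-degenerate. The same holds for $d_s$, with $s$-degenerate parameters.
\end{enumerate}
\end{mainthm}

For $t>\max f$, part (i) is the theorem of Katok and Newhouse. Part (iii) shows in particular that $d_s$ is continuous at every $t$ such that $|\det D\varphi|<1$ on $\Lambda_t$.

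Let $\mathcal H$ be the union of all horseshoes of $\varphi$, and put
$$L(t)=HD\big(\ell_{\varphi,f}(\mathcal H)\cap(-\infty,t)\big),\qquad
M(t)=HD\big(m_{\varphi,f}(\mathcal H)\cap(-\infty,t)\big).$$

\begin{mainthm}\label{T3}
Let $\varphi$ be any area-preserving $C^2$ diffeomorphism of a closed surface. For a prevalent set of $f\in C^\infty(S,\R)$ we have
$$L(t)=M(t)=\min\{1,2d_u(t)\}\qquad\text{for all }t\in\R .$$
If $\varphi$ is $C^\infty$, this function is continuous at every $t$ that is not $u$-degenerate.
\end{mainthm}

Theorem \ref{T1} also gives the following consequence, in which the entropy of a non-compact set is that of Bowen \cite{B}.

\begin{corollary}\label{C1}
Under hypothesis {\rm(a)} of Theorem \ref{T1}, the four sets $\{m_{\varphi,f}<t\}$, $\{m_{\varphi,f}\le t\}$, $\{\ell_{\varphi,f}<t\}$ and $\{\ell_{\varphi,f}\le t\}$ have the same entropy, for every $t$.

Under hypothesis {\rm(b)}, if $\varphi$ is $C^\infty$, then $t\mapsto\htop(\varphi|_{\Lambda_t})$ is continuous at every $t$ for which $\Lambda_t$ has an ergodic hyperbolic measure of maximal entropy.
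\end{corollary}

\begin{remark}
Some condition on $f$ is necessary, since $f$ could be constant on a horseshoe. In dimension three, analyticity is not sufficient. Take the product of an Anosov map of $\mathbb T^2$ with a north--south map of the circle, and let $f$ depend only on the circle coordinate. The entropy jumps at the first value that $f$ takes on an invariant torus, and this can be a regular value.

The exception in Theorem \ref{T2}(iii) is also necessary. Suppose that the unique minimum of $f$ is an elliptic fixed point with universal dynamics in the sense of \cite{GT}. Every neighborhood of that point contains horseshoes of dimension bounded away from zero, so $d_u$ jumps at $\min f$.
\end{remark}

\begin{remark}
For the spectra of the whole surface, Theorem \ref{T3} gives only a lower bound. Equality can fail: a rotation of the sphere has $d_u\equiv0$, while its spectra for the height function are intervals. We do not determine the contribution of the orbits outside $\mathcal H$.
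\end{remark}

\section{Preliminary results}

From now on $\varphi$ is a $C^2$ diffeomorphism, $d$ is a Riemannian distance on $S$, and $H=\htop(\varphi)$. Fix $\kappa\ge1$ such that $\varphi$ and $\varphi^{-1}$ are $e^\kappa$-Lipschitz. We use four known results.

\begin{theorem}[Katok \cite{K,KM}; see \cite{ACW} for any dimension]\label{katok}
Let $\nu$ be an ergodic hyperbolic measure with positive entropy and let $\eta>0$. Every neighborhood of $\supp\nu$ contains a horseshoe with entropy greater than $h(\nu)-\eta$, all of whose ergodic measures have exponents within $\eta$ of those of $\nu$.
\end{theorem}

\begin{theorem}[Sarig \cite{S}, Ben Ovadia \cite{BO}; see also \cite{BCS1}]\label{coding}
For each $\chi>0$ there are a two-sided Markov shift $(\Sigma,\sigma)$ on countably many symbols, each with finitely many predecessors and successors, and a map $\pi:\Sigma\to S$ with $\pi\circ\sigma=\varphi\circ\pi$, such that:
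\begin{enumerate}
\item[(i)] There are $C_0>0$ and $0<\beta\le1$ such that $d(\pi\omega,\pi\omega')\le C_0e^{-\beta n}$ whenever $\omega_i=\omega_i'$ for $|i|\le n$.
\item[(ii)] Every ergodic measure with positive entropy and no exponent in $[-\chi,\chi]$ equals $\pi_*\hat\mu$ for some ergodic $\hat\mu$ on $\Sigma$.
\item[(iii)] For every ergodic $\hat\nu$ on $\Sigma$, the measure $\pi_*\hat\nu$ is hyperbolic and has the same entropy as $\hat\nu$.
\item[(iv)] If $S$ is a surface, there are bounded H\"older functions $\psi^s,\psi^u$ on $\Sigma$ with $\chi^*(\pi_*\hat\nu)=\int\psi^*\,d\hat\nu$ for every ergodic $\hat\nu$ and $*\in\{s,u\}$.
\end{enumerate}
\end{theorem}

In (iv), $\psi^*(\omega)=\log\|D\varphi|_{E^*(\omega)}\|$, where $E^s(\omega)\oplus E^u(\omega)$ is the H\"older splitting of $T_{\pi\omega}S$ constructed in \cite{S}. We fix one such coding for each $\chi\in\{1,\frac12,\frac13,\dots\}$.

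A \emph{loop} of length $n$ at a symbol $a$ is an admissible word of $n$ letters that starts with $a$ and can be followed by $a$. Loops at $a$ can be concatenated freely. The concatenations of $J$ distinct loops of length $n$, together with their shifts, carry an ergodic measure of entropy $\frac1n\log J$. By (iii),
\begin{equation}\label{loops}
\text{there are at most $e^{nH}$ loops of length $n$ at $a$.}
\end{equation}

\begin{theorem}[Ledrappier--Young \cite{LY}]\label{ly}
Let $\mu$ be an ergodic measure of positive entropy on a surface and let $*\in\{s,u\}$. There is a measurable partition $\xi^*$, subordinate to the manifolds $W^*$, whose conditional measures satisfy
$$\lim_{\rho\to0}\frac{\log\mu^*_x(B^*(x,\rho))}{\log\rho}=\frac{h(\mu)}{|\chi^*(\mu)|}\qquad\text{for almost every }x.$$
Here $B^*(x,\rho)$ is the ball for the intrinsic distance of $W^*(x)$.
\end{theorem}

\begin{theorem}\label{usc}
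Let $\varphi$ be $C^\infty$.
\begin{enumerate}
\item[(i)] {\rm(Newhouse \cite{N})} If $\varphi_k\to\varphi$ in the $C^\infty$ topology, $\mu_k$ is $\varphi_k$-invariant and $\mu_k\to\mu$, then $\limsup h(\mu_k)\le h(\mu)$.
\item[(ii)] {\rm(Buzzi--Crovisier--Sarig \cite{BCS2})} Let $S$ be a surface, and let $\mu_k\to\mu$ be ergodic measures of $\varphi$ with $h(\mu_k)\to h_\infty>0$ and $\chi^u(\mu_k)\to\chi_\infty$. There are $b\in(0,1]$ and invariant measures $\mu',\mu''$ such that
$$\mu=(1-b)\mu'+b\mu'',\qquad h_\infty\le b\,h(\mu''),\qquad \chi_\infty=b\,\chi^u(\mu'').$$
Here $\chi^u(\mu'')$ is the integral of the top exponent.
\end{enumerate}
\end{theorem}

The last preliminary is a zero--infinity law due to Tanny \cite{T}. We include its short proof.

\begin{lemma}\label{tanny}
Let $T$ be an invertible ergodic transformation of a probability space and let $g$ be measurable with values in $[0,\infty]$. Suppose that $\limsup_{|n|\to\infty}g(T^nx)/|n|<\infty$ on a set of positive measure. Then $g(x)<\infty$ and $g(T^nx)/|n|\to0$ for almost every $x$.
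\end{lemma}

\begin{proof}
If $\{g=\infty\}$ had positive measure, almost every orbit would visit it infinitely often. So $g$ is finite almost everywhere, and for some $A$ the set
$$B=\{x: g(T^nx)\le A(1+|n|)\text{ for all }n\in\Z\}$$
has positive measure. By the ergodic theorem, for almost every $x$ the time $n'$ nearest to $n$ with $T^{n'}x\in B$ satisfies $|n-n'|=o(|n|)$. Hence $g(T^nx)\le A(1+|n-n'|)=o(|n|)$.
\end{proof}

\section{Slow approach and combinatorial lemmas}

\begin{definition}
An ergodic measure $\mu$ \textbf{approaches slowly} a closed set $F$ if $\mu(F)=0$ and, for almost every $x$,
$$\lim_{|n|\to\infty}\frac1{|n|}\log d(\varphi^nx,F)=0.$$
\end{definition}

We first establish this property for level sets in cases (a) and (b). We then show that it suffices for the construction of horseshoes.

\subsection{Curves on surfaces}

\begin{proposition}\label{P1}
On a surface, every ergodic measure $\mu$ of positive entropy approaches slowly every compact $C^{1+\alpha}$ arc $\Gamma$.
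\end{proposition}

The idea is the one behind the critical windows of \cite{LMV}: a curve cannot be tangent to both invariant directions. Here the angle between these directions is not bounded below. We therefore pull $\Gamma$ back to one fixed set on which it is. This costs an exponential factor, which Lemma \ref{tanny} removes afterwards.

We work in a coordinate disc, with Euclidean lengths and angles. An arc is \emph{$\theta$-straight} if it lies in the disc and its tangent lines are within angle $\theta$ of a single line. We write $N_\rho(\gamma)$ for the $\rho$-neighborhood of $\gamma$.

\begin{lemma}\label{tube}
There are a coordinate disc, a compact subset $G$ of it with $\mu(G)>0$, and constants $\theta,\delta,C>0$ such that
$$\mu(G\cap N_\rho(\gamma))\le C\rho^\delta$$
for every $\theta$-straight arc $\gamma$ and every $\rho>0$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be smaller than both limits in Theorem \ref{ly}. Choose a disc and $\theta>0$ such that the angle between $E^s(x)$ and $E^u(x)$ is at least $20\theta$ on a set of positive measure in the disc. Passing to a smaller compact set $G$ of positive measure, we find lines $e^s,e^u$ at angle at least $19\theta$, and constants $r_0,C_1$, such that for $x\in G$ and $*\in\{s,u\}$:
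\begin{enumerate}
\item[(1)] $\mu_x^*(B^*(x,\rho))\le C_1\rho^\delta$ for all $\rho>0$, and $\mu_x^*(B^*(x,r_0/2))\ge1/C_1$;
\item[(2)] $B^*(x,r_0)$ lies in the disc, and its tangent lines are within angle $\theta$ of $e^*$.
\end{enumerate}

Let the tangent lines of $\gamma$ be within angle $\theta$ of a line $e$. Then $e$ makes an angle at least $9\theta$ with one of $e^s,e^u$, say with $e^u$. Suppose that $x,x'\in G\cap N_\rho(\gamma)$ and $x'\in B^u(x,r_0)$. The vector $x'-x$ is within angle $\theta$ of $e^u$, and it differs by at most $2\rho$ from a chord of $\gamma$. That chord is zero or within angle $\theta$ of $e$. Thus $|x'-x|\le2\rho/\sin7\theta$, and so $x'\in B^u(x,C_2\rho)$ for a constant $C_2$.

Fix an atom of $\xi^u$. In its intersection with $G\cap N_\rho(\gamma)$, take a maximal subset that is $r_0$-separated for the intrinsic distance. The balls of radius $r_0/2$ around its points are disjoint, so by (1) it has at most $C_1$ elements. By the previous paragraph, the balls of radius $C_2\rho$ around these points cover the intersection. Its conditional measure is therefore at most $C_1^2(C_2\rho)^\delta$. Integrating over the atoms finishes the proof.
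\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $c:[0,1]\to S$ be a regular $C^{1+\alpha}$ parametrization of $\Gamma$, and let $c_n=\varphi^{-n}\circ c$. By the chain rule there is $L_0>1$ such that $|c_n'|$, $1/|c_n'|$ and the $\alpha$-H\"older constant of $c_n'$ are all at most $L_0^{|n|+1}$.

Hence there is an integer $L_1$ with the following property. If $[0,1]$ is cut into $L_1^{|n|+1}$ equal intervals, then each of the resulting pieces of $\varphi^{-n}\Gamma$ that meets a fixed small neighborhood of $G$ is $\theta$-straight.

Let $A>\kappa$. If $d(\varphi^nx,\Gamma)\le e^{-A|n|}$, then $d(x,\varphi^{-n}\Gamma)\le e^{-(A-\kappa)|n|}$. For large $|n|$, Lemma \ref{tube} gives
$$\mu\{x\in G:d(\varphi^nx,\Gamma)\le e^{-A|n|}\}\le C'L_1^{|n|}e^{-\delta(A-\kappa)|n|}.$$
This is summable when $A$ is large. By the Borel--Cantelli lemma, the function $g=\log^+(1/d(\cdot,\Gamma))$ satisfies $\limsup g(\varphi^nx)/|n|\le A$ for almost every $x\in G$. Now apply Lemma \ref{tanny}.
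\end{proof}

\subsection{Level sets in any dimension}

In higher dimension a hypersurface can contain pieces of stable and unstable manifolds at once, so a different argument is needed. We show that fast approach forces the level set to pass very close to a whole grid of points, and that a typical function has no such level set.

\begin{proposition}\label{P2}
There is a prevalent set $\mathcal R_\varphi\subset C^r(S,\R)$ such that, for every $f\in\mathcal R_\varphi$ and every $t\in\R$, each ergodic hyperbolic measure of positive entropy approaches $f^{-1}(t)$ slowly.
\end{proposition}

Fix one of our codings and a symbol $a$. Choose an integer $k\ge2$ with $\beta(k^2-1)>16kH+4$, and put
$$K=k^2,\qquad \tau=\frac{\beta}{12\kappa K}.$$
Let $\mathcal L_N$ be the set of loops at $a$ with length in $[N,2N]$. By \eqref{loops}, $|\mathcal L_N|\le(N+1)e^{2NH}$. For $u,v\in\mathcal L_N$ let
$$z(u,v)=\pi(\dots uu;vv\dots),$$
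where the first copy of $v$ starts at position $0$.

\begin{definition}
An \textbf{$N$-grid} is a tuple $(u_1,\dots,u_k,v_1,\dots,v_k)\in\mathcal L_N^{2k}$ such that the $K$ points $z(u_i,v_j)$ are pairwise at distance at least $e^{-2\kappa\tau N}$. It is \textbf{flat} for $f$ if, for some $n$ with $|n|\le\tau N$, the $K$ numbers $f(\varphi^nz(u_i,v_j))$ lie in an interval of length $e^{-\beta N/2}$.
\end{definition}

Embed $S$ in some $\R^D$, and let $\mathcal P$ be the space of polynomials on $\R^D$ of degree at most $K$. The next lemma perturbs $f$ by interpolation, in the spirit of \cite{KH}.

\begin{lemma}\label{noflat}
Let $f\in C^r(S,\R)$. For almost every $P\in\mathcal P$, there are only finitely many $N$ such that some $N$-grid is flat for $f+P$.
\end{lemma}

\begin{proof}
Fix a ball $\mathcal B\subset\mathcal P$, an $N$-grid, and $n$ with $|n|\le\tau N$. Let $y_1,\dots,y_K$ be the images of the grid points under $\varphi^n$. They are pairwise at distance at least $e^{-3\kappa\tau N}$. The polynomial
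$$P_i(y)=\prod_{j\ne i}\frac{\langle y-y_j,\,y_i-y_j\rangle}{|y_i-y_j|^2}$$
equals $1$ at $y_i$ and vanishes at the other $y_j$. Its norm is at most $Ce^{3\kappa\tau KN}=Ce^{\beta N/4}$. So the linear map
$$\mathcal P\to\R^{K-1},\qquad P\mapsto\big(P(y_i)-P(y_1)\big)_{i=2}^K,$$
has a right inverse of norm at most $C'e^{\beta N/4}$. It follows that the set of $P\in\mathcal B$ for which the numbers $(f+P)(y_i)$ lie in an interval of length $e^{-\beta N/2}$ has volume at most $C''e^{-\beta(K-1)N/4}$.

There are at most $(2N+1)(N+1)^{2k}e^{4kHN}$ choices of the grid and of $n$. By the choice of $k$, the total volume is $O(N^{2k+1}e^{-N})$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

We define $\mathcal R_\varphi$ as the set of $f$ such that, for each of our codings and each of its symbols, flat $N$-grids exist for only finitely many $N$. By Lemma \ref{noflat}, this is a countable intersection of prevalent Borel sets.

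\begin{proof}[Proof of Proposition \ref{P2}]
Let $f\in\mathcal R_\varphi$, and let $\mu$ be ergodic and hyperbolic with $h=h(\mu)>0$. Lift $\mu$ to an ergodic measure $\hat\mu$ on one of our codings. Choose a symbol $a$ such that the cylinder $[a]=\{\omega_0=a\}$ has positive measure, and let $\hat\mu_a$ be the normalized restriction of $\hat\mu$ to $[a]$. Put $\varepsilon=\tau h/(8K)$.

\smallskip
\emph{Step 1: a good set.} For almost every $\omega\in[a]$, let $v_N(\omega)$ be the shortest loop at $a$ of length at least $N$ that starts at position $0$ in $\omega$. Let $u_N(\omega)$ be the shortest such loop that ends at position $-1$. Denote the laws of $u_N$ and $v_N$ under $\hat\mu_a$ by $p_N$ and $q_N$.

The first return map to $[a]$ is ergodic. The partition according to the first return loop has finite entropy, by \eqref{loops} and the integrability of the return time. By the ergodic theorem, $u_N(\omega)$ and $v_N(\omega)$ each consist of $\hat\mu([a])N+o(N)$ first return loops, and have length $N+o(N)$. The Shannon--McMillan--Breiman theorem, in its one-sided and two-sided forms, then gives
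$$\hat\mu_a\big(u_N=u_N(\omega),\ v_N=v_N(\omega)\big)=e^{o(N)}\,p_N(u_N(\omega))\,q_N(v_N(\omega))$$
for almost every $\omega$.

By the Brin--Katok formula \cite{BK}, there is $\rho>0$ such that the forward and backward Bowen balls of radius $\rho$ and length $n$ around almost every point have $\mu$-measure at most $e^{-2hn/3}$ for large $n$. Fix $l_0$ with $C_0e^{-\beta l_0}\le\rho/3$.

Thus there is a set $G\subset[a]$ of positive measure such that, for all $\omega\in G$ and all $N$ larger than a constant, the words $u=u_N(\omega)$ and $v=v_N(\omega)$ belong to $\mathcal L_N$, and
\begin{gather}
\hat\mu_a(u_N=u,\ v_N=v)\le e^{\varepsilon N}p_N(u)\,q_N(v),\label{product}\\
\mu\{y:\ d(\varphi^{l}y,\varphi^{l}\pi\omega)\le\rho\ \text{ for }l_0\le l\le\tau N\}\le e^{-\tau hN/2}.\label{bowen}
\end{gather}
We may also assume \eqref{bowen} with $\varphi^{-1}$ in place of $\varphi$.

\smallskip
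\emph{Step 2: fast approach produces a flat grid.} For $n\in\Z$ put $N=\lceil|n|/\tau\rceil$ and
$$E_n=\{\omega\in G:|f(\varphi^n\pi\omega)-t|\le e^{-\beta N}\}.$$
We claim that $\hat\mu_a(E_n)<e^{-\varepsilon N}$ for large $|n|$. Suppose not, and let
$$F=\{(u_N(\omega),v_N(\omega)):\omega\in E_n\}.$$
By \eqref{product}, $(p_N\times q_N)(F)\ge e^{-2\varepsilon N}$.

We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Choose $u_1,\dots,u_k$ with law $p_N$ and $v_1,\dots,v_k$ with law $q_N$, all independently. Two applications of Jensen's inequality show that all $K$ pairs $(u_i,v_j)$ belong to $F$ with probability at least
\begin{equation}\label{many}
e^{-2\varepsilon KN}=e^{-\tau hN/4}.
\end{equation}

We now bound the probability that this happens while the tuple fails to be an $N$-grid. For each $v\in v_N(G)$, fix $\omega_v\in G$ with $v_N(\omega_v)=v$. Suppose that all pairs are in $F$ and that
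$$d\big(z(u_i,v_j),z(u_{i'},v_{j'})\big)<e^{-2\kappa\tau N}\qquad\text{with }j\ne j'.$$
Let $\omega'\in[a]$ be any sequence with $v_N(\omega')=v_{j'}$, and let $l_0\le l\le\tau N$. On the positions $0,\dots,N$, the sequence $\omega'$ agrees with the code of $z(u_{i'},v_{j'})$, and $\omega_{v_j}$ agrees with the code of $z(u_i,v_j)$. Therefore
$$d(\varphi^l\pi\omega',\varphi^l\pi\omega_{v_j})\le2C_0e^{-\beta l_0}+e^{-\kappa\tau N}\le\rho .$$
By \eqref{bowen}, this confines $v_{j'}$ to a set that depends only on $v_j$ and has $q_N$-measure at most $e^{-\tau hN/2}/\hat\mu([a])$. If $j=j'$, then $i\ne i'$, and the same argument applies to the pasts.

The probability of failure is thus at most $2Ke^{-\tau hN/2}/\hat\mu([a])$. This is smaller than \eqref{many} for large $N$. So there is an $N$-grid all of whose pairs lie in $F$.

The code of each point $z$ of this grid agrees on the positions $-N,\dots,N$ with some $\omega\in E_n$. Since $f$ is Lipschitz and $|n|\le\tau N\le N/4$, we get
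$$|f(\varphi^nz)-t|\le Ce^{-3\beta N/4}.$$
For large $N$ the grid is flat, which contradicts $f\in\mathcal R_\varphi$. This proves the claim.

\smallskip
\emph{Step 3: conclusion.} By the claim, almost every $\omega\in G$ lies in only finitely many $E_n$. Lemma \ref{tanny} therefore applies to $\sigma$ and $g=\log^+(1/|f\circ\pi-t|)$. Since $|f(x)-t|\le C\,d(x,f^{-1}(t))$, the proposition follows.
\end{proof}

\subsection{Closing orbits inside an open set}

\begin{proposition}\label{P3}
Let $U\subset S$ be open, and let $\mu$ be an ergodic hyperbolic measure of positive entropy that approaches $S\setminus U$ slowly. For every $\eta>0$ there is a horseshoe $\Lambda\subset U$ with entropy greater than $h(\mu)-\eta$. On a surface, we may also require that the exponents of its ergodic measures be within $\eta$ of those of $\mu$.
\end{proposition}

\begin{proof}
We may assume that $U\ne S$ and $0<\eta<h(\mu)$. Put $\eta'=\eta/3$, and lift $\mu$ to an ergodic measure $\hat\mu$ on one of our codings. Choose a finite partition $\mathcal Q$ of $\Sigma$, determined by the letter $\omega_0$, with $h(\hat\mu,\mathcal Q)>h(\mu)-\eta'$.

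By slow approach, the Shannon--McMillan--Breiman theorem and the ergodic theorem, there are $c>0$, $N_0$ and a set $B_0$ of positive measure such that every $\omega\in B_0$ satisfies:
\begin{enumerate}
\item[(1)] $d(\pi\sigma^n\omega,S\setminus U)\ge ce^{-\beta|n|}$ for all $n\in\Z$;
\item[(2)] for $N\ge N_0$, the atom of $\bigvee_{i=0}^{N-1}\sigma^{-i}\mathcal Q$ containing $\omega$ has measure at most $e^{-N(h(\mu)-\eta')}$;
\item[(3)] on a surface, $\big|\frac1N\sum_{i=0}^{N-1}\psi^*(\sigma^i\omega)-\chi^*(\mu)\big|<\eta'$ for $N\ge N_0$ and $*\in\{s,u\}$.
\end{enumerate}

Choose $m$ with $C_0e^{-\beta m}<c$. On a surface, take $m$ so large that $\psi^s$ and $\psi^u$ also vary by less than $\eta'$ on every cylinder over the positions $-m,\dots,m$. Let $B$ be the intersection of $B_0$ with one such cylinder, chosen so that $\hat\mu(B)>0$.

By ergodicity, $\hat\mu(B\cap\sigma^{-N}B)\ge\hat\mu(B)^2/2$ for infinitely many $N$. Fix a large such $N$, with $N>2m$. The words $\omega_0\dots\omega_{N-1}$ with $\omega\in B\cap\sigma^{-N}B$ are loops at one symbol, and by (2) there are at least $e^{N(h(\mu)-2\eta')}$ of them. Let $X\subset\Sigma$ be the compact invariant set formed by their concatenations and all shifts of these. It carries an ergodic measure $\hat\nu$ of entropy at least $h(\mu)-2\eta'$.

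Let $\omega'$ be a concatenation with a loop starting at position $0$, and let $\omega\in B\cap\sigma^{-N}B$ be a sequence from which that loop was taken. All our loops begin with the same $m+1$ letters and end with the same $m$ letters. Hence $\omega'$ and $\omega$ agree on the positions $-m,\dots,N+m$. For $0\le i\le N$ we obtain
$$d(\pi\sigma^i\omega',\pi\sigma^i\omega)\le C_0e^{-\beta(m+\min\{i,N-i\})}<ce^{-\beta\min\{i,N-i\}}.$$
On the other hand, (1) applies to both $\omega$ and $\sigma^N\omega$, and gives
$$d(\pi\sigma^i\omega,S\setminus U)\ge ce^{-\beta\min\{i,N-i\}}.$$
So the compact set $\pi(X)$ is contained in $U$.

The measure $\nu=\pi_*\hat\nu$ is ergodic and hyperbolic, has entropy at least $h(\mu)-2\eta'$, and has support in $U$. On a surface, its exponents are within $2\eta'$ of those of $\mu$, by (3) and the choice of $m$. Now apply Theorem \ref{katok} to $\nu$, with the neighborhood $U$ and the error $\eta'$.
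\end{proof}

\section{Proofs of Theorems 1, 2 and 3}

\begin{proof}[Proof of Theorem \ref{T1}]
The measure $\mu$ approaches $f^{-1}(t)$ slowly, by Proposition \ref{P1} in case (a) and by Proposition \ref{P2} in case (b). We may assume that $V$ is open. Then $U=V\cap\{f<t\}$ has full measure. Its boundary lies in $f^{-1}(t)\cup\partial V$, and $\partial V$ is disjoint from $\supp\mu$. So $\mu$ approaches $S\setminus U$ slowly, and Proposition \ref{P3} gives the horseshoe.
\end{proof}

\begin{remark}
In case (a) we only used the part of $f^{-1}(t)$ near $\supp\mu$. So the theorem also applies to a $C^2$ function without critical points on $\supp\mu$, which covers the functions considered in \cite{LMV}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Suppose that $\htop(\varphi|_{\Lambda_t})>0$. By the variational principle and Theorem \ref{T1}, the open set $\{f<t\}$ contains horseshoes whose entropy is arbitrarily close to $\htop(\varphi|_{\Lambda_t})$. Each of them persists, inside the corresponding open set, when $(\varphi,f,t)$ is slightly perturbed. This proves lower semicontinuity, which is trivial when the entropy is zero.

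If $(\varphi_k,f_k,t_k)\to(\varphi,f,t)$, every limit of $\varphi_k$-invariant measures supported in $\{f_k\le t_k\}$ is $\varphi$-invariant and supported in $\Lambda_t$. Upper semicontinuity therefore follows from Theorem \ref{usc}(i).

\smallskip
(ii) It suffices to treat $P_u$, since we may replace $\varphi$ by $\varphi^{-1}$. The function $P_u(\cdot,q)$ is nondecreasing. Given $\mu\in\mathcal E_t$, the measure of maximal entropy of a horseshoe from Theorem \ref{T1} lies in $\mathcal E_{t'}$ for some $t'<t$. Its entropy is at least $h(\mu)-\eta$ and its exponents are within $\eta$ of those of $\mu$. So $P_u(\cdot,q)$ and $d_u$ are continuous from the left.

Suppose now that $t_k\downarrow t$, $\mu_k\in\mathcal E_{t_k}$ and $h(\mu_k)-q\chi^u(\mu_k)\to p>0$. After passing to a subsequence, Theorem \ref{usc}(ii) applies. It gives a measure $\mu''$ on $\Lambda_t$ with
$$p\le b\big(h(\mu'')-q\chi^u(\mu'')\big).$$
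An ergodic measure with negative top exponent is carried by a hyperbolic periodic sink \cite{K}. There are countably many such sinks, and each has a neighborhood to which all the $\mu_k$ give measure zero. Thus $\mu''$ gives them no mass.

It follows that almost every ergodic component $\nu$ of $\mu''$ either belongs to $\mathcal E_t$, or has $h(\nu)=0\le\chi^u(\nu)$. In both cases $h(\nu)-q\chi^u(\nu)\le P_u(t,q)$. Integrating, we get $p\le P_u(t,q)$. This proves continuity from the right.

\smallskip
(iii) Continuity from the left was proved in (ii). If $t$ is not $u$-degenerate, there is $\varepsilon>0$ such that all periodic saddles in $\Lambda_{t+\varepsilon}$ have $\chi^u\ge\varepsilon$. By Theorem \ref{katok}, the same bound holds for every $\mu\in\mathcal E_{t'}$ with $t'<t+\varepsilon$. For $t<t'<t+\varepsilon$ we therefore have
$$0\le\varepsilon\big(d_u(t')-d_u(t)\big)\le P_u(t',d_u(t)).$$
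By (ii), the right-hand side tends to $P_u(t,d_u(t))=0$ as $t'\downarrow t$. The argument for $d_s$ is the same.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Each of the four sets contains $\Lambda_{t'}$ for all $t'<t$. By Theorem \ref{T1}, its entropy is at least $\htop(\varphi|_{\Lambda_t})$. Each is contained in $\{\ell_{\varphi,f}\le t\}$. For a point of this last set, all limits of forward empirical measures are supported in $\Lambda_t$, so \cite[Theorem 2]{B} gives the opposite inequality.

The second statement follows as in the proof of Theorem \ref{T2}(i), using case (b) of Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We recall some facts about surface horseshoes \cite{MM,PT}. A horseshoe $\Lambda$ is conjugate to a subshift of finite type, and is locally bi-Lipschitz to the product of its stable and unstable regular Cantor sets. As $\varphi$ preserves area, both Cantor sets have dimension $\max h(\mu)/\chi^u(\mu)$, where $\mu$ ranges over the ergodic measures on $\Lambda$. The dimension of $\Lambda$ is twice this number. Together with Theorem \ref{T1}, this shows that for tame $f$
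\begin{equation}\label{suph}
2d_u(t)=\sup\{HD(\Lambda):\Lambda\subset\{f<t\}\text{ is a horseshoe}\}.
\end{equation}
There are only countably many horseshoes, since each is the maximal invariant set of a finite union of sets from a countable base of $S$.

\smallskip
\emph{The prevalent set.} Let $Z\subset S\subset\R^D$ be compact. For $0<s<1$, any $f$, and any ball $\mathcal B\subset\R^D$,
$$\int_{\mathcal B}|f(x)-f(y)+\langle w,x-y\rangle|^{-s}\,dw\le C|x-y|^{-s}.$$
Integrating against measures of finite $s$-energy on $Z$ shows, as in \cite{SY}, that
\begin{equation}\label{proj}
HD(f(Z))=\min\{1,HD(Z)\}
\end{equation}
for a prevalent set of smooth $f$. Morse functions are also prevalent, by Sard's theorem.

Fix a finite Markov coding for each horseshoe. Consider a pair of horseshoes $\Lambda'\subset\Lambda$, an integer $n$, and a cylinder of $\Lambda$. Let $Z$ be the set of points of that cylinder whose tails $(x_i)_{i\ge n}$ and $(x_i)_{i\le-n}$ both occur in $\Lambda'$. We take $f$ to be a Morse function satisfying \eqref{proj} for all these sets $Z$ and their iterates. This is a countable family of conditions.

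\smallskip
\emph{Upper bound.} For every horseshoe $\Lambda$ we have $\ell_{\varphi,f}(\Lambda)\subset m_{\varphi,f}(\Lambda)$ (see \cite{MR}), so $L(t)\le M(t)$. Moreover,
$$m_{\varphi,f}(\Lambda)\cap(-\infty,t)\subset\bigcup_{j\ge1}f(\Lambda\cap\Lambda_{t-1/j}).$$
The set $\Lambda\cap\Lambda_{t-1/j}$ is contained in a subshift of finite type $X\subset\Lambda\cap\{f<t\}$. The transitive components of $X$ are horseshoes or periodic orbits, and both tails of every point of $X$ eventually lie in such components. So $X$ is covered by countably many Lipschitz images of products of two sets, each of which is a point or a regular Cantor set of dimension at most $d_u(t)$. Hence $M(t)\le\min\{1,2d_u(t)\}$.

\smallskip
\emph{Lower bound.} The construction follows \cite{M,MR}. Let $\Lambda\subset\{f<t\}$ be a horseshoe and let $\eta>0$. Apply Theorem \ref{T1} at the level $\max_\Lambda f$ to the measure on $\Lambda$ that maximizes $h/\chi^u$, with $V$ an isolating neighborhood of $\Lambda$. We obtain a horseshoe $\Lambda'\subset\Lambda$ with
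$$HD(\Lambda')>HD(\Lambda)-\eta,\qquad \max_{\Lambda'}f<\max_\Lambda f.$$
Homoclinic points are dense in $\Lambda$. So there are a point $y\in\Lambda$, homoclinic to a periodic orbit of $\Lambda'$, and a number $c$ with $\max_{\Lambda'}f<c<f(y)$.

For large $n$, let $Z$ be the set of $x\in\Lambda$ that agree with $y$ on the positions $-2n,\dots,2n$ and whose tails beyond $\pm n$ occur in $\Lambda'$. This compact set is bi-Lipschitz to a product of cylinders of the two Cantor sets of $\Lambda'$. So each of its nonempty open subsets has dimension $HD(\Lambda')$.

On $Z$ we have $f>c$, while $f\circ\varphi^j<c$ for all sufficiently large $|j|$, uniformly. Hence $Z$ is covered by finitely many of the closed sets $\{m_{\varphi,f}=f\circ\varphi^j\}$. One of them contains a nonempty set $Z'$ which is the intersection of $Z$ with a cylinder. By \eqref{proj},
$$HD(m_{\varphi,f}(Z'))=HD(f(\varphi^jZ'))=\min\{1,HD(\Lambda')\}.$$

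It remains to see that $m_{\varphi,f}(x)$ is a Lagrange value of $\Lambda$ for each $x\in Z'$. Concatenate longer and longer central blocks of $x$. By the transitivity of $\Lambda'$, we can join consecutive blocks by words that make every junction admissible in $\Lambda'$. We get a point of $\Lambda$ whose $\omega$-limit set consists of the orbit of $x$ and of points of $\Lambda'$. Its Lagrange value is $m_{\varphi,f}(x)$, which is less than $t$.

Thus $L(t)\ge\min\{1,HD(\Lambda)-\eta\}$. Letting $\eta\to0$ and using \eqref{suph}, we conclude that $L(t)\ge\min\{1,2d_u(t)\}$. The statement on continuity follows from Theorem \ref{T2}(iii).
\end{proof}

\end{document}
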